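\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Fs}{\mathscr F}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}:}

\title{Square-root regret for Bayesian optimization: Gauss-Markov, Mat\'ern and smooth Gaussian priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

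\begin{document}
\maketitle

\begin{abstract}
We determine the order of the smallest possible Bayes regret when a path of a Gaussian process on $[0,1]^d$ is maximized from $T$ noisy evaluations. The order is $\sqrt T$, without logarithmic factors, and Thompson sampling attains it. This holds in every dimension for Mat\'ern priors of every smoothness $\nu>0$, for the squared exponential prior and for fractional Brownian motion, and on an interval for a large class of Gauss-Markov priors. For Mat\'ern priors, the known general bound on the Bayes regret has exponent $(\nu+d)/(2\nu+d)$. The proofs work in the reproducing kernel Hilbert space of the prior, for which, in the Gauss-Markov case, we use the description of Dette and Kroll \cite{DK}. We also show that without noise, and for $\nu<2$, an expected error $\eps$ takes of the order of $(\log(1/\eps))^{1+d/(2\nu)}$ evaluations.
\end{abstract}

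\section{Introduction}

Much of the regret theory of Bayesian optimization stems from Srinivas et al.\ \cite{SKKS}, who study the sequential regression model
\begin{equation}\label{eq:model}
Y_t=f(X_t)+\sigma\xi_t,\qquad t=1,\ldots,T.
\end{equation}
Here $f$ is a path of a centered Gaussian process on $D=[0,1]^d$ with known covariance, $\sigma>0$, and the $\xi_t$ are standard normal variables, independent of each other and of $f$. A \emph{policy} chooses each design point $X_t\in D$ in the light of the earlier observations. It is judged by its \emph{Bayes regret}
\begin{equation}\label{eq:regret}
R_T=\E\sum_{t=1}^T\Big(\max_{x\in D}f(x)-f(X_t)\Big).
\end{equation}
With a Brownian prior the model goes back to Kushner \cite{Ku}. The basic question is how fast the smallest possible value of \eqref{eq:regret} grows with $T$.

The bound of \cite{SKKS} for an upper confidence bound policy is $\sqrt{T\gamma_T}$ up to logarithms, where $\gamma_T$ is the maximal information gain. Russo and Van Roy \cite{RV} give an analogous bound for Thompson sampling. For the Mat\'ern prior of smoothness $\nu$, the estimate of $\gamma_T$ by Vakili et al.\ \cite{VKP} leads to $T^{(\nu+d)/(2\nu+d)}$ up to logarithms. This is nearly linear in $T$ if $d/\nu$ is large.

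Better rates are known in special cases. For $d=1$ and twice differentiable paths, Scarlett \cite{Sc} proves a lower bound $\sqrt T$ and an upper bound $\sqrt{T\log T}$, conditionally on a regularity event. Iwazaki \cite{Iw} obtains $\sqrt T$ up to logarithms in higher dimension for sufficiently smooth priors, and Takeno and Iwazaki \cite{TI} treat Thompson sampling in this way. These bounds hold with high probability, with constants that depend on the exceptional event, so they do not control \eqref{eq:regret}. They also rely on a non-degenerate Hessian at the maximizer, which excludes $\nu\le2$ and hence the common choices $\nu=1/2$ and $\nu=3/2$. For Brownian motion, Wang, Tan and Scarlett \cite{WTS} place the optimal Bayes regret between $\sqrt{T/\log T}$ and $\sqrt T\log T$. To our knowledge the exact order has been open for all these priors, and for general Mat\'ern priors even the exponent has been open.

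In this paper we show that the answer is the same in all cases:
\[
c\sqrt T\ \le\ \inf_{\text{policies}}R_T\ \le\ R_T(\text{Thompson sampling})\ \le\ C\sqrt T .
\]
Smoothness and dimension affect only the constants.

Our method has a parallel in the theory of asymptotic equivalence. Dette and Kroll \cite{DK}, building on Schmidt-Hieber \cite{SH}, measure what is lost by discretizing a Gaussian path through a Kriging error, that is, a distance to the span of the kernel sections in the reproducing kernel Hilbert space (RKHS). They describe the RKHS of a Gauss-Markov process explicitly. This gives the cost of shifting the path by a given function, and it reduces the Kriging error to approximation by step functions, cell by cell. We use this description for Gauss-Markov priors, and we likewise work with shifts and Kriging errors for the general prior in \eqref{eq:model}. From the cost of local shifts we deduce that, at every scale, the expected number of cells competing for the maximum is bounded. Cellwise approximation then shows that only these cells matter for the Kriging error at the maximizer.

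Some further ingredients have a history. Counting near-optimal cells is the principle behind the zooming and near-optimality dimensions \cite{KSU,BMSS}, used for Gaussian priors in \cite{SJ}. For Brownian motion the count is bounded in \cite{GVM}, and for fractional Brownian motion its exponent corresponds to Molchan's persistence exponent \cite{Mo}. Our Kriging weights resemble the importance weights of adversarial linear bandits \cite{DHK}. In the lower bound we control a Kullback-Leibler divergence by the regret, as in \cite{Sc}.

Section~\ref{s:RKHS} collects the facts on the RKHS that we need. Section~\ref{s:cond} states two conditions on the prior that imply the square-root law. Section~\ref{s:examples} treats concrete priors and observations without noise. All proofs are in the Appendix.

\subsection*{Notation}
We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constants $c,C>0$ may change from line to line and depend only on $d$, $\sigma$ and the prior. Cubes are closed and parallel to the axes, and $3Q$ is the cube concentric with $Q$ with three times its side. We put
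\[
M=\max_D f,\qquad G(x)=M-f(x),\qquad G_Q=\min_{x\in Q}G(x),
\]
and call $G$ the \emph{gap function}. The lexicographically first maximizer of $f$ is $x^*$.

\section{The RKHS associated with the prior}\label{s:RKHS}

\subsection{Shifts and Kriging}

Throughout, $f$ has continuous paths, covariance kernel $K$ and RKHS $\Hc$, and $K_x=K(\cdot,x)$. The assignment $K_x\mapsto f(x)$ extends to a linear isometry $h\mapsto\hat h$ from $\Hc$ to a space of centered Gaussian variables. The Cameron-Martin formula \cite[Section~2.4]{Bo} states that
\begin{equation}\label{eq:CM}
\E\,\Psi(f+h)=\E\big[\Psi(f)\exp(\hat h-\|h\|_\Hc^2/2)\big]
\end{equation}
for $h\in\Hc$ and Borel functions $\Psi\ge0$ on $C(D)$.

Let $\Fs_t$ be generated by $(X_s,Y_s)_{s<t}$. The policy contributes factors to the likelihood that do not depend on $f$. The posterior given $\Fs_t$ is therefore the same as for a fixed design. It is Gaussian, and its variances are the Kriging errors
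\begin{equation}\label{eq:kriging}
\Var(\hat h\mid\Fs_t)=\min_{\alpha\in\R^{t-1}}\Big\{\Big\|h-\sum_{s<t}\alpha_sK_{X_s}\Big\|_\Hc^2+\sigma^2\sum_{s<t}\alpha_s^2\Big\}.
\end{equation}
The right-hand side is a deterministic function of $h$ and the design. Hence any weights give an upper bound, even weights that depend on the unknown $f$.

\subsection{Gauss-Markov processes}

In Doob's representation \cite{Do}, a Gauss-Markov process on $[0,1]$ has the form
\begin{equation}\label{eq:doob}
f(x)=v(x)W_{q(x)},\qquad K(x,y)=v(x)v(y)\,q(\min\{x,y\}),
\end{equation}
where $W$ is Brownian motion and $q\ge0$ is increasing. Dette and Kroll \cite[Section~2.2]{DK} use the isometry $K_x\mapsto v(x)\1_{[0,q(x)]}$ from $\Hc$ into $L^2([0,q(1)])$. Its adjoint shows that for every $g$ in the latter space
\begin{equation}\label{eq:DK}
h=v(\cdot)\int_0^{q(\cdot)}g(s)\,\dd s\quad\text{belongs to }\Hc,\qquad \|h\|_\Hc\le\|g\|_{L^2}.
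\end{equation}
For regular $v$ and $q$, lifting the path by $\sqrt r$ on an interval of length $r$ thus has bounded cost in \eqref{eq:CM}. The error of interpolating the path on that interval is also of order $\sqrt r$. It is the agreement of these two scales that we now turn into general conditions.

\section{Abstract conditions for square-root regret}\label{s:cond}

\subsection{Policies and Thompson sampling}

A policy selects $X_t$ as a measurable function of $(X_s,Y_s)_{s<t}$ and of independent auxiliary randomness. It may depend on $T$. Let $\pi_t$ be the conditional law of $x^*$ given $\Fs_t$. \emph{Thompson sampling} \cite{Th} draws $X_t$ from $\pi_t$, for instance by maximizing a fresh path from the posterior. Under this policy,
\begin{equation}\label{eq:TS}
\text{given $\Fs_t$, the point $X_t$ is independent of $f$ and has the same law as $x^*$.}
\end{equation}
We write $\Delta_t=\E\, G(X_t)$ for the regret of Thompson sampling in round $t$.

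\subsection{Sufficient conditions}

For a cube $S$, let $I_S$ denote Lagrange interpolation by polynomials of degree at most four in each variable, on the regular grid of $J=5^d$ nodes in $S$. Its Lebesgue constant $\Lambda$ does not depend on $S$. The next theorem is proved in Appendix~\ref{app:general}.

\begin{theorem}\label{thm:general}
Suppose that there are $\nu\in(0,2]$ and a finite set $D_0\subset\partial D$ such that the following conditions hold.
\begin{enumerate}[(i)]
\item For every $\psi\in C_c^\infty(\R^d)$ there is a constant $C_\psi$ with the following property. If $z\in D$, $0<r\le1$, and the support of $h=\psi((\cdot-z)/r)$ does not meet $D_0$, then the restriction of $h$ to $D$ belongs to $\Hc$ and $\|h\|_\Hc\le C_\psi r^{-\nu}$.
\item For every cube $S\subset D$ of side $r$ and every $y\in D$, we have $\sup_S|K_y-I_SK_y|\le Cr^{2\nu}$.
\end{enumerate}
Then, for all $t,T\ge1$,
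\begin{equation}\label{eq:main}
\Delta_t\lesssim t^{-1/2}\qquad\text{and}\qquad\inf_{\text{\rm policies}}R_T\gtrsim\sqrt T .
\end{equation}
In particular, the optimal Bayes regret and that of Thompson sampling are both of order $\sqrt T$.
\end{theorem}

The set $D_0$ allows for priors that are pinned at some points, such as Brownian motion.

\section{Specific priors and exact observations}\label{s:examples}

The results of this section are proved in Appendix~\ref{app:examples}.

\subsection{Square-root regret for Gauss-Markov priors}

\begin{theorem}\label{thm:GM}
Let $f$ be given by \eqref{eq:doob}, where
\begin{enumerate}[a)]
\item $q\colon[0,1]\to[0,\infty)$ is continuous and strictly increasing,
\item $\inf v>0$, and
\item $|v(x)-v(y)|\le C|q(x)-q(y)|$ for all $x,y$.
\end{enumerate}
Then \eqref{eq:main} holds. It also holds for the Brownian bridge.
\end{theorem}

\begin{remark}
The theorem covers the Ornstein-Uhlenbeck process and Brownian motion. For the latter it removes the logarithmic factors from both bounds in \cite{WTS}.
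\end{remark}

\subsection{Square-root regret for random fields}

\begin{theorem}\label{thm:fields}
For every $d\ge1$, \eqref{eq:main} holds if $f$ is the restriction to $D$ of
\begin{enumerate}[a)]
\item a stationary field with spectral density $\varrho(\omega)\asymp(1+|\omega|)^{-2\nu-d}$ for some $\nu>0$, in particular any Mat\'ern field,
\item L\'evy's fractional Brownian motion with any Hurst index $H\in(0,1)$, or
\item a non-zero stationary field with a spectral density $\varrho$ such that $\int|\omega|^{4+\gamma}\varrho(\omega)\,\dd\omega<\infty$ for some $\gamma>0$, in particular the squared exponential field.
\end{enumerate}
\end{theorem}

\begin{remark}
Over a ball of the Mat\'ern RKHS, the worst-case regret of every policy is at least of order $T^{(\nu+d)/(2\nu+d)}$ \cite{SBC}. The Bayesian problem is therefore easier by a power of $T$ for all $\nu$ and $d$, although the paths of the prior are rougher than the functions in its RKHS.
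\end{remark}

\begin{remark}
We keep $d$, $\sigma$ and the prior fixed. The constants in our upper bound grow rapidly with $d$, and we make no claim that this dependence is optimal.
\end{remark}

\subsection{Exact observations}

The picture changes for $\sigma=0$. Consider methods that evaluate $f$ at adaptively chosen points, stop after a data-dependent number of evaluations, and return a point $\tilde x$. Let $n(\eps)$ be the infimum of the expected number of evaluations over all methods with $\E\, G(\tilde x)\le\eps$.

\begin{theorem}\label{thm:exact}
If Conditions (i) and (ii) hold with $\nu<2$, then
\[
n(\eps)\asymp\big(\log(1/\eps)\big)^{1+d/(2\nu)}\qquad\text{as }\eps\to0 .
\]
\end{theorem}

This applies to Mat\'ern priors with $\nu<2$, to fractional Brownian motion with $\nu=H$, and to the priors of Theorem~\ref{thm:GM} with $\nu=1/2$. For Brownian motion the upper bound $\log^2(1/\eps)$ is due to Grill, Valko and Munos \cite{GVM}, and Theorem~\ref{thm:exact} shows that it is optimal. See Calvin \cite{Ca} for an earlier lower bound.

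\appendix

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

Let $\Qc_k$ be the family of dyadic cubes in $D$ of side $2^{-k}$, $k\ge0$. Let $Q_k(x)$ be the first cube of $\Qc_k$, in some fixed order, that contains $x$. Put
\[
\eps_k=2^{-k\nu},\qquad N_k(u)=\sum_{Q\in\Qc_k}\Pb(G_Q\le u).
\]
If $V\ge0$ is a random variable and $\Pb(A)\le p$, then
\begin{equation}\label{eq:jensen}
\E[\1_A\log(1+V)]\le p\log(1+\E V/p).
\end{equation}
This follows from Jensen's inequality, because the right-hand side increases with $p$.

\subsection{The path near its maximum}

\begin{lemma}\label{lem:count}
Under Condition (i), for all $k\ge0$ and $u\ge0$,
\begin{equation}\label{eq:count}
N_k(u)\lesssim(1+u/\eps_k)^{d/\nu}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that $n_k=N_k(\eps_k)$ is bounded. Indeed, this settles the case $u\le\eps_k$, and for $u>1$ the bound $N_k(u)\le2^{kd}$ is enough. For $\eps_k<u\le1$, take the largest $j$ with $\eps_j\ge u$ and use $N_k(u)\le2^{d(k-j)}n_j$.

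For all but boundedly many $Q\in\Qc_k$, the cube $3Q$ does not meet $D_0$. For such $Q$, Condition (i) provides $h\in\Hc$ with
\[
2\eps_k\1_Q\le h\le2\eps_k\1_{3Q},\qquad\|h\|_\Hc\lesssim1 .
\]
Regard $A=\{G_Q\le\eps_{k+1}\}$ as a set of paths, and let $\lambda=(1-2^{-\nu})/2$. Adding $h$ to a path in $A$ moves its maximizer into $3Q$. Subtracting $\lambda h$ increases $G_Q$ by at most $2\lambda\eps_k=\eps_k-\eps_{k+1}$. Thus
\[
A+h\subset\{x^*\in3Q\},\qquad A-\lambda h\subset\{G_Q\le\eps_k\}.
\]
With $\theta=\lambda/(1+\lambda)$, H\"older's inequality and \eqref{eq:CM} give
\[
\Pb(A)\le\big(\E[\1_Ae^{-\hat h}]\big)^\theta\big(\E[\1_Ae^{\lambda\hat h}]\big)^{1-\theta}
\lesssim\Pb(x^*\in3Q)^\theta\,\Pb(G_Q\le\eps_k)^{1-\theta}.
\]
Sum over $Q$, apply H\"older's inequality again, and use $\sum_Q\Pb(x^*\in3Q)\le4^d$. This yields
\[
n_{k+1}\le2^dN_k(\eps_{k+1})\le C\big(1+n_k^{1-\theta}\big).
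\]
Since $n_0=1$ and $\theta>0$, the sequence $(n_k)$ is bounded.
\end{proof}

The next lemma says that the path is not unusually rough where it is nearly maximal. It replaces a union bound over all cubes, which would cost a logarithm.

\begin{lemma}\label{lem:rough}
Assume Condition (ii) and \eqref{eq:count}. Assign to each $Q\in\Qc_k$ a non-random cube $S_Q\subset D$ of side at most $3\cdot2^{-k}$, and let $e_Q=\sup_{S_Q}|f-I_{S_Q}f|$. Then $\E e_Q\lesssim\eps_k$. Moreover, for every random point $X\in D$ and every event $A$ with $\Pb(A)\le p\le1$,
\begin{equation}\label{eq:rough}
\E\big[\1_A\,e_{Q_k(X)}\big]\lesssim p\,\eps_k\log\Big(\frac2p\Big(1+\frac{\E\, G(X)}{\eps_k}\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $S\subset D$ be a cube of side $r$, and let $x\in S$. Then $f(x)-I_Sf(x)=\hat h$ with $h(y)=K_y(x)-I_SK_y(x)$. Condition (ii) gives
\begin{equation}\label{eq:residual}
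\|h\|_\infty\lesssim r^{2\nu},\qquad\|h\|_\Hc^2=h(x)-I_Sh(x)\lesssim r^{2\nu}.
\end{equation}

Let $b=d/\nu+1$ and $w_Q=(1+G_Q/\eps_k)^{-b}$. Splitting the range of $1+G_Q/\eps_k$ dyadically, we obtain $\sum_Q\E w_Q\lesssim1$ from \eqref{eq:count}. A shift of $f$ by $h$ changes $G_Q$ by at most $2\|h\|_\infty$. Hence \eqref{eq:CM} shows that
\begin{equation}\label{eq:tilt}
\E\big[w_Q\exp|\hat h|\big]\lesssim\E w_Q\qquad\text{if }\|h\|_\Hc\lesssim1\text{ and }\|h\|_\infty\lesssim\eps_k .
\end{equation}

For $x\in S_Q$, let $S_Q=S_0\supset S_1\supset\cdots$ be successive dyadic subcubes containing $x$. By continuity $I_{S_l}f(x)\to f(x)$, and $I_{S_{l+1}}f-I_{S_l}f=I_{S_{l+1}}(f-I_{S_l}f)$. Therefore
\[
e_Q\le\Lambda\sum_{l\ge0}\eps_{k+l}Z_l ,
\]
where $Z_l$ is the maximum of $|f(z)-I_{S_l}f(z)|/\eps_{k+l}$ over all possible pairs $S_l\supset S_{l+1}$ and all nodes $z$ of $S_{l+1}$. There are $J2^{d(l+1)}$ such variables, and by \eqref{eq:residual} each is covered by \eqref{eq:tilt}. Thus $\E[w_Q\exp Z_l]\lesssim2^{dl}\E w_Q$.

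The numbers $a_l=(1-2^{-\nu})2^{-l\nu}$ sum to one, and $\sum_lla_l<\infty$. With $c=(1-2^{-\nu})/\Lambda$, convexity gives
\[
\exp(ce_Q/\eps_k)\lesssim\exp\Big(\sum_la_l(Z_l-dl\log2)\Big)\le\sum_la_l2^{-dl}\exp Z_l .
\]
It follows that $V=\sum_Qw_Q\exp(ce_Q/\eps_k)$ satisfies $\E V\lesssim1$. The same calculation for one cube, with $w_Q$ replaced by $1$, gives $\E e_Q\lesssim\eps_k$. Finally,
\[
c\,e_{Q_k(X)}/\eps_k\le\log(1+V)+b\log(1+G(X)/\eps_k),
\]
and \eqref{eq:rough} follows from \eqref{eq:jensen}.
\end{proof}

\subsection{The upper bound}\label{app:upper}

This part uses only Condition (ii) and \eqref{eq:count}. Fix $t\ge2$ and put
\[
\tau=\lfloor t/2\rfloor,\qquad\delta=\max\{\Delta_\tau,\Delta_t,t^{-1/2}\},\qquad a=\delta\sqrt t\ge1,\qquad\beta=\frac{2\nu}{2\nu+d}.
\]
We shall show that $\sqrt t\,\Delta_t\lesssim a^{1-\beta/2}$.

\step{First step} We divide $D$ into layers that are known at time $\tau$. Let $\bar G$ be the posterior mean of the function $G$ given $\Fs_\tau$. By \eqref{eq:TS}, $\E\bar G(x^*)=\E\bar G(X_\tau)=\Delta_\tau$. Define
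\[
U_0=\{\bar G\le2\delta\},\qquad U_l=\{2^l\delta<\bar G\le2^{l+1}\delta\},\quad l\ge1 .
\]
Then $\Delta_t=\sum_{l\ge0}\Delta_{t,l}$, where
\[
\Delta_{t,l}=\E\big[\1_{U_l}(x^*)f(x^*)-\1_{U_l}(X_t)f(X_t)\big].
\]
Fix $l$ and write $U=U_l$ and $p=2^{-l}$. By \eqref{eq:TS} and Markov's inequality,
\[
\Pb(X_t\in U)=\Pb(x^*\in U)\le p .
\]
Let $\gamma=(a/\sqrt p)^\beta\ge1$, and let $k\ge0$ be the smallest integer with $\eps_k\le\delta/(p\gamma)$. Let $\Sc$ be the $\Fs_\tau$-measurable family of cubes $Q\in\Qc_k$ with $\min_Q\bar G\le2\delta/p$. It contains all cubes of $\Qc_k$ that meet $U$. Each of its members satisfies $\Pb(G_Q\le4\delta/p\mid\Fs_\tau)\ge1/2$, so $\E|\Sc|\le2N_k(4\delta/p)$. Consequently,
\begin{equation}\label{eq:choice}
\E|\Sc|\lesssim N:=\gamma^{d/\nu},\qquad p\eps_k\le\delta/\gamma,\qquad\delta/\eps_k\lesssim a .
\end{equation}
For $k\ge1$ this follows from \eqref{eq:count} and $\delta/(p\eps_k)<2^\nu\gamma$. For $k=0$ it follows from $|\Sc|\le1$ and $\delta\le a$.

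\step{Second step} We bound the Kriging error at $x^*$. Let $f_k(x)=I_{Q_k(x)}f(x)$, and let $\mu(x)$ and $\varsigma^2(x)$ be its conditional mean and variance given $\Fs_t$. We claim that
\begin{equation}\label{eq:variance}
\E\big[\1_U(x^*)\varsigma^2(x^*)\big]\lesssim N/t+p\eps_k^2 .
\end{equation}

Let $\Phi(x)\in\Hc$ be the element corresponding to the variable $f_k(x)$. It is piecewise polynomial in $x$, and $\|K_x-\Phi(x)\|_\Hc\lesssim\eps_k$ by \eqref{eq:residual}. Consider the span of the functions $\1_U(x)\1\{Q_k(x)=Q\}P(x)$, where $Q\in\Sc$ and $P$ has degree at most four in each variable. Its dimension is at most $J|\Sc|$. For $\tau\le s<t$, Gram-Schmidt orthonormalization gives the $\Fs_s$-measurable kernel $\Pi_s(x,y)$ of the orthogonal projection onto this span in $L^2(\pi_s)$. It vanishes unless $x,y\in U$. By \eqref{eq:TS},
\begin{equation}\label{eq:rank}
\E\,\Pi_s(x^*,X_s)^2=\E\iint\Pi_s^2\,\dd\pi_s\,\dd\pi_s\le J\,\E|\Sc|\lesssim N .
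\end{equation}

Let $n=t-\tau\ge t/2$. In \eqref{eq:kriging} take $\alpha_s=\Pi_s(x^*,X_s)/n$ for $\tau\le s<t$, and $\alpha_s=0$ otherwise. Then $\E\sum_s\alpha_s^2\lesssim N/n$. Put
\[
B_s=\int\Pi_s(x^*,y)K_y\,\pi_s(\dd y).
\]
Given $\Fs_s$ and $f$, the point $X_s$ has law $\pi_s$. The variables $\Pi_s(x^*,X_s)K_{X_s}-B_s$ are therefore $\Hc$-valued martingale differences for the filtration enlarged by $f$. Since $\|K_y\|_\Hc$ is bounded, \eqref{eq:rank} implies
\[
\E\Big\|\sum_{s=\tau}^{t-1}\alpha_sK_{X_s}-\frac1n\sum_{s=\tau}^{t-1}B_s\Big\|_\Hc^2\lesssim\frac Nn .
\]
The projection reproduces $\1_U\Phi$ at $\pi_s$-almost every point, and $x^*$ has law $\pi_s$ given $\Fs_s$. Hence $B_s-\1_U(x^*)\Phi(x^*)$ is almost surely the value at $x^*$ of the projection of $y\mapsto\1_U(y)(K_y-\Phi(y))$. The projection is also a contraction on $\Hc$-valued functions, so
\[
\E\|B_s-\1_U(x^*)\Phi(x^*)\|_\Hc^2\le\E\int_U\|K_y-\Phi(y)\|_\Hc^2\,\pi_s(\dd y)\lesssim p\eps_k^2 .
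\]
Averaging over $s$ and inserting these bounds in \eqref{eq:kriging}, with $h=\1_U(x^*)\Phi(x^*)$, proves \eqref{eq:variance}.

\step{Third step} We bound the contribution of one layer. By \eqref{eq:TS},
\[
\E[\1_U(X_t)f_k(X_t)]=\E[\1_U(X_t)\mu(X_t)]=\E[\1_U(x^*)\mu(x^*)].
\]
Apply \eqref{eq:rough} with $S_Q=Q$, once to $X=x^*$ and once to $X=X_t$. Together with \eqref{eq:choice} this gives
\begin{equation}\label{eq:layer}
\Delta_{t,l}\le\E\big[\1_U(x^*)(f_k-\mu)(x^*)\big]+Cp\eps_k\log(2a/p).
\end{equation}
Given $\Fs_t$, the values of $f$ at the nodes of $Q$ form a Gaussian vector. Let $\chi_Q^2$ be its squared Mahalanobis distance from its mean, which is conditionally chi-squared with at most $J$ degrees of freedom. By the Cauchy-Schwarz inequality, $|f_k(x)-\mu(x)|\le\chi_{Q_k(x)}\varsigma(x)$ for all $x$. The variable $V=\sum_{Q\in\Sc}\exp(\chi_Q^2/4)$ has mean $\lesssim N$. Thus \eqref{eq:jensen} yields
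\[
\E\big[\1_U(x^*)\chi^2_{Q_k(x^*)}\big]\le4\,\E\big[\1_U(x^*)\log(1+V)\big]\lesssim p\log(2a/p).
\]
Combining this with \eqref{eq:variance} by the Cauchy-Schwarz inequality, we obtain from \eqref{eq:layer} and \eqref{eq:choice} that
\[
\Delta_{t,l}\lesssim\big(\sqrt{pN/t}+p\eps_k\big)\log(2a/p)\lesssim t^{-1/2}a^{1-\beta}p^{\beta/2}\log(2a/p).
\]

\step{Fourth step} Summation over $p=2^{-l}$ gives $\sqrt t\,\Delta_t\lesssim a^{1-\beta}\log(2a)\lesssim a^{1-\beta/2}$. The number $m_T=\max\{1,\max_{t\le T}\sqrt t\,\Delta_t\}$ is finite because $\Delta_t\le2\E\|f\|_\infty$. For $2\le t\le T$ we have $t\le3\tau$ and hence $a\le\sqrt3\,m_T$. It follows that $m_T\lesssim m_T^{1-\beta/2}$, so $m_T$ is bounded in $T$. This is the first assertion in \eqref{eq:main}.

\subsection{The lower bound}\label{app:lower}

By Condition (i) the paths are not almost surely constant, so every policy has $R_T\ge R_1=\E M>0$. We may therefore assume that $\eta=T^{-1/2}$ is small.

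We shall perturb a path $f$ by functions $\pm h$ such that, for both signs,
\begin{equation}\label{eq:perturb}
\max_D(f\pm h)\ge M+\eta\qquad\text{and}\qquad h^2\le C_0\,\eta\,(\eta+G)\ \text{ on }D .
\end{equation}
Then $|h|\le G/2+C\eta$, and so $\max(f\pm h)\le M+C\eta$. The gap functions $G_\pm=\max(f\pm h)-M+G\mp h$ of $f\pm h$ consequently satisfy
\begin{equation}\label{eq:gaps}
G_++G_-\ge2\eta,\qquad\eta+G_\pm\asymp\eta+G .
\end{equation}

\begin{lemma}\label{lem:twopoint}
Let $A_\iota$ be countably many disjoint Borel subsets of $C(D)$ with $\sum_\iota\Pb(A_\iota)\ge1/C_0$, and let $h_\iota\in\Hc$ with $\|h_\iota\|_\Hc\le C_0$. Suppose that \eqref{eq:perturb} holds for $f\in A_\iota$ and $h=h_\iota$. Suppose also that no function lies in more than $C_0$ of the sets $A_\iota\pm h_\iota$. Then every policy has $R_T\ge c\sqrt T$, where $c>0$ depends only on $C_0$ and $\sigma$.
\end{lemma}

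\begin{proof}
Let $\Rc(\varphi)$ be the expected regret of the policy for a fixed function $\varphi$, so that $R_T=\E\Rc(f)$. Fix $f\in A_\iota$ and $h=h_\iota$, and let $P_\pm$ be the laws of the data under $f\pm h$. By the chain rule, \eqref{eq:perturb} and \eqref{eq:gaps},
\[
\mathrm{KL}(P_+,P_-)=\frac2{\sigma^2}\int\sum_{t\le T}h(X_t)^2\,\dd P_+\lesssim1+\eta\,\Rc(f+h).
\]
Moreover, $\int\min(\dd P_+,\dd P_-)\ge\frac12\exp(-\mathrm{KL}(P_+,P_-))$; see \cite[Lemma~2.6]{Ts}. By \eqref{eq:gaps},
\[
\Rc(f+h)+\Rc(f-h)\ge\eta T\exp(-\mathrm{KL}(P_+,P_-)).
\]
Either $\Rc(f+h)>\sqrt T$, or the divergence is bounded. In both cases the left-hand side is $\gtrsim\sqrt T$.

By \eqref{eq:CM} and the bounded overlap,
\[
\sum_\iota\E\big[\1_{A_\iota}\exp|\hat h_\iota|\big]\lesssim\sum_{\iota,\pm}\Pb(A_\iota\pm h_\iota)\lesssim1 .
\]
Hence $\sum_\iota\Pb(A_\iota,\,|\hat h_\iota|\le C)\ge1/(2C_0)$ for a suitable $C$. A second use of the bounded overlap and of \eqref{eq:CM} gives
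\[
R_T\gtrsim\sum_{\iota,\pm}\E\big[\1_{A_\iota\pm h_\iota}\Rc(f)\big]
=\sum_{\iota,\pm}\E\big[\1_{A_\iota}\Rc(f\pm h_\iota)\exp(\mp\hat h_\iota-\|h_\iota\|_\Hc^2/2)\big]\gtrsim\sqrt T .\qedhere
\]
\end{proof}

It remains to construct the sets and the perturbations.

\step{First step} We expand $G$ around $x^*$. Let $x_0$ be the center of $D$, and let $\Omega_0=\{|x^*-x_0|\le1/4\}$. Adding a high smooth bump at $x_0$ moves a given bounded set of paths into $\Omega_0$. Thus $\Pb(\Omega_0)>0$ by Condition (i) and \eqref{eq:CM}. Write $\E_0$ for the integral over $\Omega_0$.

On $\Omega_0$ and for $k\ge3$, the cube $S=3Q_k(x^*)$ lies in $D$ and contains the ball of radius $2^{-k}$ around $x^*$. Put $P_k(y)=M-I_Sf(x^*+y)$. Lemma~\ref{lem:rough}, with $p=1$ and with $S_Q=3Q$ whenever $3Q\subset D$, gives
\begin{equation}\label{eq:Pk}
\E_0\sup_{|y|\le2^{-k}}|G(x^*+y)-P_k(y)|\lesssim\eps_k .
\end{equation}
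Let $P_{k,i}$ be the homogeneous part of $P_k$ of degree $i$, and let $\|P_{k,i}\|$ be its maximal modulus on the unit sphere. All norms on the polynomials of degree at most $4d$ are equivalent. Therefore
\begin{equation}\label{eq:telescope}
\E_0\|P_{3,i}\|\lesssim1,\qquad\E_0\|P_{k+1,i}-P_{k,i}\|\lesssim2^{k(i-\nu)} .
\end{equation}
Summing for $i>\nu$, and using $G(x^*)=0$ for $i=0$, we find
\begin{equation}\label{eq:coeff}
2^{-ki}\,\E_0\|P_{k,i}\|\lesssim\eps_k\qquad\text{if }i=0\text{ or }i>\nu .
\end{equation}
Now $0\le G(x^*+y)\le G(x^*+y)+G(x^*-y)$, and the odd parts of $P_k$ cancel in this sum. Hence
\begin{equation}\label{eq:local}
\E_0\sup_{|y|\le2^{-k}}G(x^*+y)\lesssim\eps_k\qquad\text{if }\nu<2 .
\end{equation}

Let $\nu=2$. Then $\E_0\|P_{k,2}\|\lesssim k$, and the same argument gives \eqref{eq:local} with $k\eps_k$ on the right. With \eqref{eq:Pk} this implies $\E_0\|P_{k,1}\|\lesssim k2^{-k}\to0$. Summing \eqref{eq:telescope} from $k$ to infinity now shows that \eqref{eq:coeff} also holds for $i=1$. Choose $k_0$ with $2^{-k_0}\asymp\sqrt\eta$, and let $P=P_{k_0,2}$. By \eqref{eq:Pk}--\eqref{eq:coeff}, the variable
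\[
\Gamma_k=\sup_{2^{-k-1}<|y|\le2^{-k}}|y|^{-2}\,|G(x^*+y)-P(y)|
\]
satisfies $\E_0\Gamma_k\lesssim1+|k-k_0|$. Apply Markov's inequality to $\|P\|$ and to $\sum_{k\ge3}2^{-|k-k_0|}\Gamma_k$. On a subset of $\Omega_0$ of probability at least $\Pb(\Omega_0)/2$, we obtain $\|P\|\lesssim\log(1/\eta)$ and
\begin{equation}\label{eq:quadratic}
|G(x^*+y)-P(y)|\lesssim|y|^2\max\Big\{\frac{|y|}{\sqrt\eta},\frac{\sqrt\eta}{|y|}\Big\},\qquad0<|y|\le1/8 .
\end{equation}

\step{Second step} We show that on a subset of $\Omega_0$ of probability at least $\Pb(\Omega_0)/2$ there are lengths $\lambda\le\rho\le1/32$ and a unit vector $w$ such that
\begin{align}
G(x^*\pm\lambda w)&\lesssim\eta,\label{eq:G1}\\
\eta|y|^2/\lambda^2&\lesssim\eta+G(x^*+y)\qquad\text{for }|y|\le4\rho,\label{eq:G2}\\
\eta\rho^{1-\nu}&=\lambda .\label{eq:G3}
\end{align}
For $\nu<2$ take $\lambda=\rho=\eta^{1/\nu}$. Then \eqref{eq:G1} follows from \eqref{eq:local} and Markov's inequality, and the other two statements are immediate.

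For $\nu=2$ let $w$ minimize $P$ on the unit sphere, and let $j\ge0$ be the smallest integer with $4^j\ge P(w)$. Take $\lambda=2^{-j}\sqrt\eta$ and $\rho=2^j\sqrt\eta$. Then \eqref{eq:G3} holds, $\rho^2\lesssim\eta\log(1/\eta)$ is small, and \eqref{eq:quadratic} gives \eqref{eq:G1}. Inequality \eqref{eq:G2} is trivial if $|y|\le\lambda$ or if $j$ is below a fixed constant. In the remaining case, \eqref{eq:quadratic} gives
\[
G(x^*+y)\ge(4^{j-1}-C2^j)|y|^2\ge\eta|y|^2/(8\lambda^2).
\]

\step{Third step} We tilt the path near $x^*$. For a path as in the second step, choose a coordinate $i$ with $|w_i|\ge d^{-1/2}$, and a point $z\in\frac\lambda{2d}\Z^d$ with $|z-x^*|\le\lambda/(4\sqrt d)$. There are countably many possible indices $\iota=(\lambda,\rho,i,z)$. Enumerate them, and let $A_\iota$ consist of the paths for which $\iota$ is the first admissible index.

Fix a smooth function $0\le\psi\le1$ that equals one for $|y|\le2$ and vanishes for $|y|\ge3$. With a constant $\kappa$ to be chosen, put
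\[
h_\iota(x)=\kappa\,\frac\eta\lambda\,(x_i-z_i)\,\psi\Big(\frac{x-z}\rho\Big).
\]
Its support lies within distance $4\rho$ of $x^*$, hence in the interior of $D$. Condition (i) for the function $y_i\psi(y)$, together with \eqref{eq:G3}, gives $\|h_\iota\|_\Hc\lesssim1$. At the points $x^*\pm\lambda w$ the values of $h_\iota$ have opposite signs and modulus at least $\kappa\eta/(2\sqrt d)$. By \eqref{eq:G1}, the first part of \eqref{eq:perturb} holds if $\kappa$ is large. The second part follows from \eqref{eq:G2}.

To bound the overlap, let $\varphi=f\pm h_\iota$ with $f\in A_\iota$, and let $x_\varphi$ be the first maximizer of $\varphi$. Since $\max\varphi>M$, this point lies in the support of $h_\iota$. By \eqref{eq:gaps} we have $G(x_\varphi)\lesssim\eta$. Thus \eqref{eq:G2} shows that $x^*$ and $z$ are within $C\lambda$ of $x_\varphi$. Given $\varphi$ and $\lambda$, only boundedly many indices are possible. This suffices for $\nu<2$.

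For $\nu=2$, suppose that also $\varphi=f'\pm h_{\iota'}$, with either sign, where $f'\in A_{\iota'}$ has lengths $\lambda'\le\lambda$ and $\rho'$. The points $x^*\pm\lambda w$ are within $C\lambda$ of the maximizer of $f'$. By \eqref{eq:G1} and two applications of \eqref{eq:gaps}, the gap of $f'$ at these points is $\lesssim\eta$. Also $\rho'=\eta/\lambda'\ge(\lambda/\lambda')\lambda$. So either $\lambda/\lambda'$ is below a fixed constant, or \eqref{eq:G2} for $f'$ applies to both points. In the latter case they lie within $C\lambda'$ of the maximizer of $f'$. As they are $2\lambda$ apart, $\lambda\lesssim\lambda'$ in both cases. Hence $\varphi$ determines $j$ up to boundedly many choices.

Lemma~\ref{lem:twopoint} now gives the second assertion in \eqref{eq:main}.\qed

\section{Proofs of the results in Section~\ref{s:examples}}\label{app:examples}

\subsection{Proof of Theorem~\ref{thm:GM}}

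Relabeling the points of $[0,1]$ by an increasing homeomorphism does not change the optimization problem. We may thus assume that $q$ is affine, so that $v$ is Lipschitz. We apply Theorem~\ref{thm:general} with $\nu=1/2$ and $D_0=\{0\}$.

\step{Verification of condition (i)} Let $h=\psi((\cdot-z)/r)$ with $h(0)=0$. Then \eqref{eq:DK} holds with $g=0$ on $[0,q(0)]$ and $g\circ q=(h/v)'/q'$. This function is $O(1/r)$ and is supported in an interval of length $O(r)$. Hence $\|h\|_\Hc\le C_\psi r^{-1/2}$.

\step{Verification of condition (ii)} By \eqref{eq:doob}, the functions $K_y$ are uniformly Lipschitz. Since $I_S$ reproduces constants, the interpolation error is $O(r)$.

\medskip
The Brownian bridge also has a Lipschitz kernel, and its RKHS is $H_0^1(0,1)$ with norm $\|h'\|_{L^2}$. Both conditions hold with $D_0=\{0,1\}$.\qed

\subsection{Proof of Theorem~\ref{thm:fields}}

Case a) with $\nu>2$ is contained in case c). We first treat case a) with $\nu\le2$ and $D_0=\emptyset$, and case b) with $\nu=H$ and $D_0=\{0\}$. In both,
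\[
K(x,y)=\int(e^{\mathrm i\omega\cdot x}-\vartheta)(e^{-\mathrm i\omega\cdot y}-\vartheta)\varrho(\omega)\,\dd\omega,\qquad
(1+|\omega|)^{-2\nu-d}\lesssim\varrho(\omega)\lesssim|\omega|^{-2\nu-d},
\]
where $\vartheta=0$ in case a) and $\vartheta=1$ in case b).

\step{Verification of condition (i)} Write $h=\psi((\cdot-z)/r)$ as $h(x)=\int e^{\mathrm i\omega\cdot x}g(\omega)\,\dd\omega$. Then $|g(\omega)|=r^d|g_\psi(r\omega)|$ for a fixed Schwartz function $g_\psi$. In case b) we have $\int g=h(0)=0$. In both cases, therefore, $h(x)=\int(e^{\mathrm i\omega\cdot x}-\vartheta)g(\omega)\,\dd\omega$. It follows that $h\in\Hc$ and $\|h\|_\Hc^2\le\int|g|^2/\varrho\le C_\psi^2r^{-2\nu}$.

\step{Verification of condition (ii)} By Taylor's formula, the interpolation error of $e^{\mathrm i\omega\cdot x}$ on a cube of side $r$ is $\lesssim\min\{1,(r|\omega|)^5\}$. Since $2\nu<5$,
\begin{equation}\label{eq:spectral}
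\sup_S|K_y-I_SK_y|\lesssim\int\min\{1,(r|\omega|)^5\}\varrho(\omega)\,\dd\omega\lesssim r^{2\nu}.
\end{equation}

\step{Case c)} Here $\Hc$ need not contain functions of small support, and we shift by kernel sections instead. Write $K(x,y)=K_0(x-y)$. The moment assumption and Kolmogorov's criterion give $f\in C^2(D)$ almost surely. Because the spectral measure has a non-zero density, the Hessian of $K_0$ at zero is negative definite, and $K_0(0)-K_0(x)\asymp|x|^2$ on $[-1,1]^d$. The integral in \eqref{eq:spectral} is $O(r^4)$, so Condition (ii) holds with $\nu=2$.

Let $Q\in\Qc_k$ have center $z$, and suppose $G_Q\le4^{-k}$. Then every maximizer $x$ of $f+K_z$ satisfies $K_0(0)-K_0(x-z)\lesssim4^{-k}$, that is, $|x-z|\le C2^{-k}$. By \eqref{eq:CM},
\[
N_k(4^{-k})\le\sum_z\E\big[\1\{|x^*-z|\le C2^{-k}\}\,e^{f(z)}\big]\lesssim\E e^M<\infty .
\]
The first paragraph of the proof of Lemma~\ref{lem:count} now gives \eqref{eq:count} with $\nu=2$. The upper bound follows from Appendix~\ref{app:upper}.

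For the lower bound, $K_{x_0}$ has a unique and non-degenerate maximum at $x_0$, and this persists under small $C^2$ perturbations. Shift a $C^2$-bounded set of paths of positive probability by a large multiple of $K_{x_0}$. By \eqref{eq:CM}, the event
\[
|x^*-x_0|\le1/4,\qquad c|x-x^*|^2\le G(x)\le C|x-x^*|^2\ \text{ on }D
\]
has positive probability for suitable $c,C$. Partition it into sets $A_z$ according to a point $z\in\sqrt\eta\,\Z^d$ nearest to $x^*$, and let $h_z=\kappa\sqrt\eta\,\partial_1K_0(\cdot-z)$. Then $\|h_z\|_\Hc\lesssim\sqrt\eta$ and $|h_z(x)|\lesssim\sqrt\eta\,|x-z|$.

At the points $z\pm(\sqrt\eta,0,\ldots,0)$ the gap is $\lesssim\eta$, while $h_z$ takes values of opposite signs and of modulus at least $c\kappa\eta$. Thus \eqref{eq:perturb} holds for a large constant $\kappa$. By \eqref{eq:gaps}, the maximizers of $f\pm h_z$ are within $C\sqrt\eta$ of $z$, so the overlap is bounded. Lemma~\ref{lem:twopoint} completes the proof.\qed

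\subsection{Proof of Theorem~\ref{thm:exact}}

Let $L=\log(1/\eps)$ be large.

\step{Upper bound} Choose $k_1\asymp L$ with $\eps_{k_1}\le e^{-2L}$. Let $b_k=\kappa\sqrt L\,\eps_k$, and take $S_Q=Q$ in Lemma~\ref{lem:rough}. Let $A$ be the event that $e_Q\le b_k$ for all $k\le k_1$ and $Q\in\Qc_k$. By $\E e_Q\lesssim\eps_k$, \eqref{eq:residual} and Gaussian concentration, $\Pb(A^c)\le e^{-4L}2^{-dk_1}$ for a large constant $\kappa$.

Start with the single active cube $D$. At level $k$, evaluate $f$ at the nodes of all active cubes. Retain those cubes for which $\max_QI_Qf$ is within $2b_k$ of the largest such value, and make their children the active cubes of the next level. At level $k_1$, return a point where the largest value is attained.

On $A$, a cube containing $x^*$ is always retained, every retained cube has $G_Q\le4b_k$, and $G(\tilde x)\le2b_{k_1}$. Hence $\E\, G(\tilde x)\lesssim\sqrt L\,e^{-2L}$, which is below $\eps$ for large $L$. By \eqref{eq:count}, the expected number of evaluations is at most a constant times
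\[
2^{dk_1}\Pb(A^c)+\sum_{k\le k_1}N_k(4b_k)\lesssim L^{1+d/(2\nu)} .
\]

\step{Lower bound} Consider a method that stops almost surely and has $\E\, G(\tilde x)\le e^{-L}$. At the price of one evaluation we may assume that $f(\tilde x)$ is observed. Let $\mathcal X$ consist of the design points and $D_0$. Let $\mu(x)$ and $\varsigma^2(x)$ be the mean and variance of $f(x)$ under the final posterior, which is Gaussian. By \eqref{eq:kriging} with $\sigma=0$, we have $\varsigma(x)\ge h(x)/\|h\|_\Hc$ for every non-zero $h\in\Hc$ that vanishes on $\mathcal X$. Condition (i) therefore gives $\varsigma(x)\gtrsim\operatorname{dist}(x,\mathcal X)^\nu$.

With probability at least $1-e^{-L/2}$, the posterior mean of $G(\tilde x)$ is at most $e^{-L/2}$. Suppose this is so, and let $\varsigma(x)\ge e^{-L/4}$. Then the event $f(x)\ge f(\tilde x)+\varsigma(x)$ has posterior probability at most $e^{-L/4}$. For large $L$ this forces $f(\tilde x)-\mu(x)\ge\sqrt L\,\varsigma(x)/2$. Hence $G(x)\le\sqrt L\,\varsigma(x)/4$ has posterior probability at most $e^{-L/32}$.

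Take a regular grid in $D$ of mesh $\theta\asymp e^{-L/(64d)}$. By a union bound, with probability tending to one, all grid points satisfy
\begin{equation}\label{eq:dense}
\operatorname{dist}(x,\mathcal X)\lesssim\theta+\big(G(x)/\sqrt L\big)^{1/\nu}.
\end{equation}

The number of levels $k\ge3$ with $2^{-k}\ge\sqrt\theta$ is of order $L$. Divide \eqref{eq:local} by $\eps_k$, average over these levels and apply Markov's inequality. With probability at least $\Pb(\Omega_0)/2$, the event $\Omega_0$ occurs and at least half of the levels satisfy $G(x^*+y)\lesssim\eps_k$ for $|y|\le2^{-k}$.

For such a level, \eqref{eq:dense} shows that every grid point in this ball is within $C2^{-k}L^{-1/(2\nu)}$ of $\mathcal X$. The mesh is of smaller order than this distance. So the shell $2^{-k-1}<|x-x^*|<2^{-k}$ contains at least $cL^{d/(2\nu)}$ points of $\mathcal X$. The shells are disjoint, and therefore $\E|\mathcal X|\gtrsim L^{1+d/(2\nu)}$.\qed

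\end{document}
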